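\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\newcommand{\kf}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title[Products and brackets in Hochschild cohomology]
{Products and brackets in Hochschild cohomology of group-graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

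\begin{document}

\begin{abstract}
We prove one double coset formula that gives both the cup product and the
Gerstenhaber bracket on the Hochschild cohomology of a group-graded algebra.
The group, the grading and the commutative ground ring are arbitrary.
This extends Witherspoon's cup product formula for crossed products by finite
groups. The term of the bracket belonging to a pair $g,h$ involves the three
subgroups obtained by adjoining $g$, $h$ or $gh$ to $C(g)\cap C(h)$.
For every finite group, every pair and every prime, we show that these
subgroups are optimal up to passage to Sylow subgroups.
We also decompose the higher operations, including the $p$th power map,
over Hurwitz orbits.
\end{abstract}

\maketitle

\section{Introduction}

Siegel and Witherspoon proved that the cup product in the Hochschild cohomology
of a finite group algebra is a sum over double cosets \cite{SiW}, confirming
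a conjecture of Cibils and Solotar \cite{CS}. Bouc placed their formula in the
setting of Green functors \cite{Bouc}, and Witherspoon extended it to the
crossed product $S\#_\sigma G$ of an algebra over a field with a finite group
\cite[Thm.\ 3.14]{W}. In each case the term belonging to a pair $g,h\in G$
is found by restricting two classes to the intersection $W=C(g)\cap C(h)$ of
centralizers, multiplying, and corestricting to $C(gh)$.
Hochschild cohomology carries a second operation, the Gerstenhaber bracket,
and this leaves a question: Does the {\em bracket} obey such a formula as well?

Brackets on these algebras have been studied in three situations.
For finite group algebras, Liu and Zhou \cite{LZ} and Benson, Kessar and
Linckelmann \cite{BKL} recover the bracket from the cup product and a
Batalin--Vilkovisky operator. A general crossed product has no such operator.
When the order of the group is invertible, the cohomology of a skew group
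algebra is a ring of invariants, and its bracket was described by Shepler and
Witherspoon \cite{ShW12} and Negron and Witherspoon \cite{NW} for polynomial
rings, and by He, Li and Li \cite{HLL} for all algebras in characteristic $0$.
For modular skew group algebras, Shepler and Witherspoon compute brackets of
cochains on twisted product resolutions \cite{ShW19}, but not in terms of the
cohomology of subgroups.

In this paper we answer the question for every algebra $R$ graded by a group
$G$, over any commutative ring. The group may be infinite, and $R$ need not be
a crossed product or even strongly graded. We combine the two operations into
one associative product on $\HH^*(R)\oplus\ep\HH^*(R)$, where $\ep$ has degree $1$:
$$\alpha*\beta=\alpha\smile\beta\pm\ep[\alpha,\beta].$$
Our main result, Theorem \ref{main}, says that this product satisfies the
double coset formula, with the same subgroups $W$. The local cohomology groups
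must be enlarged for this purpose: In effect, $W$ is replaced by $W\times\Z$,
where $\Z$ acts on the $g$-component through $g$.
Setting $\ep=0$ recovers Witherspoon's theorem. The coefficient of $\ep$ is a
formula for the bracket in terms of the original local groups
(Corollary \ref{bracket}). In it one restricts to $\gen{g}W$ and $\gen{h}W$,
and corestricts from $\gen{gh}W$.

In Section 2 we construct the enlarged groups and their associative products.
We work with cochains on the Galois covering of $R$, which has long been used
to decompose Hochschild cohomology additively (see \cite{CM,HS}).
Our braces on these cochains are a version of the twisted braces of \cite{HLL}.
In Section 3 we prove the product formula and give examples.
The group $W\times\Z$ appears already in the description of the
Batalin--Vilkovisky operator in \cite{BKL}, and Example \ref{twisted} explains
the connection.

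One might hope for a bracket formula that uses only the original local groups
of $W$. In Section 4 we show that there is none.
More precisely, Theorem \ref{sharp} determines, for each finite group, each
pair $g,h$ and each prime $p$, exactly which subgroups can serve in the
corresponding term. They are the ones that contain a conjugate of a Sylow
$p$-subgroup of $\gen{g}W$, $\gen{h}W$ or $\gen{gh}W$, respectively.

In characteristic $p$ there are further operations, such as the $p$th power map.
In Section 5 we write each of these as a sum of corestrictions from stabilizers
of Hurwitz orbits. We make no claim of optimality for those subgroups.

\section{Hochschild constructions for graded algebras}

Let $G$ be a group, and let $R=\bigoplus_{g\in G}R_g$ be a $G$-graded algebra
over a commutative ring $\kf$. By $\HH^*(R)$ we mean the cohomology of the
Hochschild complex $\Hom_\kf(R^{\otimes *},R)$. Write ${}^tg=tgt^{-1}$, and let
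$|a|\in G$ denote the degree of a homogeneous element $a\in R$.

A {\em based cochain} of degree $n$ and {\em type} $g$ is a family $f$ of
multilinear maps $f(x;-):R^n\rightarrow R$, one for each base point $x\in G$,
such that
\begin{equation}\label{type}
f(x;a_1,\ldots,a_n)\in R_{x^{-1}gx_n},\quad\mbox{where }\
x_i:=x|a_1|\cdots|a_i|,
\end{equation}
for homogeneous $a_i$. These form a $\kf$-module $A^n(g)$. The group $G$ acts on
$A:=\bigoplus_{g,n}A^n(g)$ by $(tf)(x;-)=f(t^{-1}x;-)$, and $tA(g)=A({}^tg)$.
In this section $f,f',f''$ have degrees $m,n,q$ and types $g,h,l$. Define
\begin{align*}
(\delta f)(x;a_1,\ldots,a_{m+1})&=a_1f(x_1;a_2,\ldots,a_{m+1})
 +\sum_{i=1}^m(-1)^if(x;\ldots,a_ia_{i+1},\ldots)\\
 &\qquad+(-1)^{m+1}f(x;a_1,\ldots,a_m)a_{m+1},\\
(ff')(x;a_1,\ldots,a_{m+n})&=f(x;a_1,\ldots,a_m)\,f'(x_m;a_{m+1},\ldots,a_{m+n}),\\
(f\circ_if')(x;a_1,\ldots,a_{m+n-1})&=
 f(x;a_1,\ldots,a_{i-1},f'(x_{i-1};a_i,\ldots,a_{i+n-1}),\ldots).
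\end{align*}
These maps commute with $G$, and $ff'$ and $f\circ_if'$ have type $gh$.
The first two make $A$ a differential graded algebra: They are the Hochschild
differential and cup product, with coefficients in $R$, of the category with
objects $x\in G$ and morphism modules $R_{x^{-1}y}$.

\begin{lem}\label{operad}
The following relations hold:
\begin{itemize}
\item[(i)] $(f\circ_if')\circ_{i+j-1}f''=f\circ_i(f'\circ_jf'')$ for
$1\leq i\leq m$ and $1\leq j\leq n$.
\item[(ii)] $(f\circ_jf'')\circ_if'=(f\circ_if')\circ_{j+n-1}(h^{-1}f'')$ for
$1\leq i<j\leq m$.
\end{itemize}
\end{lem}

\begin{proof}
Only the base points need to be compared. On both sides of (i) they are
$x$, $x_{i-1}$ and $x_{i+j-2}$. On the right side of (ii), $f''$ is evaluated at
$hx_{j+n-2}$. On the left side, the value of $f'$ is one of the arguments that
precede $f''$. By (\ref{type}), the product of $x$ with the degrees of those
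arguments is again $hx_{j+n-2}$.
\end{proof}

Let $\|f\|:=m-1$. The {\em brace} $f\{f_1,\ldots,f_k\}$ is the sum of all ways
to insert $f_1,\ldots,f_k$, in this order, into distinct arguments of $f$.
If $i_j$ of the elements $a_1,a_2,\ldots$ precede the arguments of $f_j$, then
$f_j$ is evaluated at $x_{i_j}$, and the term has sign $(-1)^{\sum i_j\|f_j\|}$.
Write $f\circ f':=f\{f'\}$. The classical brace relation \cite{GV} becomes
\begin{multline}\label{brace}
f\{f_1,\ldots,f_k\}\{e_1,\ldots,e_s\}\\
=\sum\pm f\{e_1,\ldots,e_{i_1},\tilde f_1\{e_{i_1+1},\ldots\},\ldots,
\tilde f_k\{e_{i_k+1},\ldots\},\ldots,e_s\}.
\end{multline}
Here the sign is $(-1)^{\sum_j\|f_j\|(\|e_1\|+\cdots+\|e_{i_j}\|)}$, and
$\tilde f_j=(l_1\cdots l_{i_j})^{-1}f_j$, where $l_i$ is the type of $e_i$.
Indeed the two sides are sums over the same insertions, the signs depend only
on degrees, and the base points agree by Lemma \ref{operad}.

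\begin{lem}\label{identities}
The following relations hold, where in {\rm (iii)} we assume that $f,f',f''$
are cocycles:
\begin{itemize}
\item[(i)] $\delta(f\circ f')=(-1)^{n-1}\delta f\circ f'+f\circ\delta f'
 +(-1)^n\bigl(f'(h^{-1}f)-(-1)^{mn}ff'\bigr)$,
\item[(ii)] $(ff')\circ f''=(f\circ f'')(l^{-1}f')+(-1)^{m(q-1)}f(f'\circ f'')$,
\item[(iii)] $f\circ(f'f'')=(-1)^{(m-1)q}(f\circ f')f''
 +f'((h^{-1}f)\circ f'')\pm\delta(f\{f',f''\})$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu\in A^2(1)$ be given by $\mu(x;a,a')=aa'$, and let
$[\mu,f]:=\mu\{f\}-(-1)^{\|f\|}f\{\mu\}$. Then
$$\delta f=(-1)^{m-1}[\mu,f],\qquad \mu\{f,f'\}=(-1)^{m(n-1)}ff',$$
and braces of $\mu$ with three or more entries vanish. Expand
$\mu\{f\}\{f'\}$, $f\{\mu\}\{f'\}$ and $f\{f'\}\{\mu\}$ by (\ref{brace}).
In the following combination, all terms except two cancel in pairs:
\begin{multline*}
[\mu,f\{f'\}]-[\mu,f]\{f'\}-(-1)^{\|f\|}f\{[\mu,f']\}\\
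=-\mu\{f,f'\}-(-1)^{\|f\|\|f'\|}\mu\{f',h^{-1}f\}.
\end{multline*}
This is (i). Part (ii) is the expansion of $\mu\{f,f'\}\{f''\}$.
Similarly, expanding $\mu\{f\}\{f',f''\}$, $f\{\mu\}\{f',f''\}$ and
$f\{f',f''\}\{\mu\}$, we find for cocycles that
\begin{multline*}
[\mu,f\{f',f''\}]=(-1)^{\|f\|}f\{\mu\{f',f''\}\}-\mu\{f\{f'\},f''\}\\
-(-1)^{\|f\|\|f'\|}\mu\{f',(h^{-1}f)\{f''\}\},
\end{multline*}
which is (iii).
\end{proof}

We restate these relations in terms of maps on tensor powers of $A$, using the
Koszul sign rule. Let
\begin{align*}
M(f\otimes f')&:=ff', & \tau(f\otimes f')&:=(-1)^{mn}f'\otimes h^{-1}f,\\
\kappa(f\otimes f')&:=(-1)^{mn+n+1}f\circ f', & Tf&:=gf.
\end{align*}
Then $M$, $\tau$ and $T$ are chain maps, and $TM\tau^2=M(T\otimes T)$.
The maps $\tau_1=\tau\otimes1$ and $\tau_2=1\otimes\tau$ satisfy
$\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$.

By an {\em operation} we mean a map $A^{\otimes s}\rightarrow A$ built from the
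$\circ_i$, $\mu$, $\tau$ and $T$ by composition and by integer linear
combinations, with coefficients that may depend on degrees. An operation $w$
commutes with $G$ and multiplies types. Consequently, if $s=2$, then
\begin{equation}\label{natural}
\tau(w\otimes1)=(1\otimes w)\tau_1\tau_2\quad\mbox{and}\quad
\tau(1\otimes w)=(w\otimes1)\tau_2\tau_1.
\end{equation}
Let $\partial w$ denote the graded commutator of $\delta$ and $w$.
Write $w\equiv w'$ if there is an operation $w''$ with $w-w'=\delta w''$ on all
tuples of cocycles. With $\kappa_1:=M(\kappa\otimes1)$ and
$\kappa_2:=M(1\otimes\kappa)$, Lemma \ref{identities} reads
\begin{equation}\label{kappa}
\partial\kappa=M-M\tau,\quad
\kappa(M\otimes1)=\kappa_2+\kappa_1\tau_2,\quad
\kappa(1\otimes M)\equiv\kappa_1+\kappa_2\tau_1.
\end{equation}

The cochain that will replace the bracket is $B:=T(\kappa+\kappa\tau)$, that is
\begin{equation}\label{B}
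B(f,f')=(-1)^{mn+n+1}\,T\bigl(f\circ f'-(-1)^{(m-1)(n-1)}f'\circ h^{-1}f\bigr).
\end{equation}
It does not send cocycles to cocycles. Instead, it is a coherent homotopy that
measures the failure of $T$ to be multiplicative.

\begin{lem}\label{coherent}
We have $\partial B=TM-M(T\otimes T)$ and
$$B(M\otimes1)+M(B\otimes T)\equiv B(1\otimes M)+M(T\otimes B).$$
\end{lem}

\begin{proof}
The first relation holds as $\partial(\kappa+\kappa\tau)=M-M\tau^2$.
For the second, extend the notation $\tau_i,\kappa_i$ to words in the letters
$1,2$ by the rules
$$\tau_{uv}=\tau_u\tau_v,\qquad \kappa_{uv}=\kappa_v+\kappa_u\tau_v.$$
By (\ref{kappa}), $\kappa(M\otimes1)=\kappa_{12}$ and
$\kappa(1\otimes M)\equiv\kappa_{21}$. Together with (\ref{natural}), this gives
\begin{align*}
0\equiv\partial(\kappa(1\otimes\kappa))
&=(M-M\tau)(1\otimes\kappa)-\kappa(1\otimes(M-M\tau))\\
&\equiv\kappa_2-\kappa_1\tau_{21}-\kappa_{21}+\kappa_{21}\tau_2
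=\kappa_{212}-\kappa_{121}.
\end{align*}
So up to $\equiv$, the operation $\kappa_u$ is unchanged when a subword $121$
of $u$ is replaced by $212$. Using (\ref{natural}) again, we have
\begin{align*}
B(M\otimes1)&\equiv T(\kappa_{12}+\kappa_{21}\tau_{12})=T\kappa_{2112},\\
M(B\otimes T)&=TM\tau^2((\kappa+\kappa\tau)\otimes1)=T\kappa_{11}\tau_{2112},
\end{align*}
and the sum of these is $T\kappa_{112112}$. In the same way,
$B(1\otimes M)\equiv T\kappa_{1221}$ and $M(T\otimes B)=T\kappa_{22}\tau_{1221}$,
with sum $T\kappa_{221221}$. Braid moves lead from $112112$ through $121212$
and $212121$ to $221221$.
\end{proof}

A {\em crossed $G$-set} \cite{FY} is a $G$-set $X$ with a map
$\xi\mapsto\bar\xi\in G$ such that $\overline{t\xi}={}^t\bar\xi$.
A product $X\times Y$ is crossed by $\overline{(\xi,\eta)}=\bar\xi\bar\eta$.
Call a family of cochains {\em locally finite} if only finitely many of its
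members are nonzero at any given $(x;a_1,\ldots,a_n)$. Let $\CC(X)$ be the
complex of locally finite families $F=(F_\xi)_{\xi\in X}$ such that
$F_\xi\in A(\bar\xi)$ and $tF_\xi=F_{t\xi}$ for all $t\in G$.

Applied member by member, each operation gives a map
$$\CC(X_1)\otimes\cdots\otimes\CC(X_s)\rightarrow\CC(X_1\times\cdots\times X_s).$$
Local finiteness is clearly preserved by the $\circ_i$. It is preserved by $T$
and $\tau$ because these only reindex families, along the bijections
$\xi\mapsto\bar\xi\xi$ and $(\xi,\eta)\mapsto(\eta,\bar\eta^{-1}\xi)$.
A map $\varphi:X\rightarrow Y$ of crossed $G$-sets has a {\em pushforward},
$(\varphi_*F)_\eta=\sum_{\varphi(\xi)=\eta}F_\xi$, which commutes with $\delta$
and with all operations.

Let $\hC^n(X):=\CC^n(X)\oplus\ep\,\CC^{n-1}(X)$, with differential and product
\begin{align}
\hat\delta(F+\ep U)&:=\delta F+\ep(TF-F-\delta U),\notag\\
(F+\ep U)*(F'+\ep U')&:=FF'+\ep\bigl(U\,TF'+(-1)^mFU'+B(F,F')\bigr),
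\label{star}
\end{align}
where $F$ has degree $m$. Denote the cohomology of $\CC(X)$ by $\coh^*(X)$, and
that of $\hC(X)$ by $\hH^*(X)$.

\begin{thm}\label{construction}
Formula (\ref{star}) defines chain maps
$\hC(X)\otimes\hC(Y)\rightarrow\hC(X\times Y)$ that commute with pushforwards.
The induced products $\hH^*(X)\otimes\hH^*(Y)\rightarrow\hH^*(X\times Y)$ are
associative and unital.
\end{thm}

\begin{proof}
Let $z=F+\ep U$ and $z'=F'+\ep U'$. In
$\hat\delta(z*z')-\hat\delta z*z'-(-1)^mz*\hat\delta z'$, the part without $\ep$
vanishes and the terms involving $U$ or $U'$ cancel, by the Leibniz rule.
What remains is $\ep(T(FF')-TF\,TF'-(\partial B)(F,F'))$, which is $0$ by
Lemma \ref{coherent}.

Now let $z,z'$ and $z''=F''+\ep U''$ be cocycles, so that $\delta F=0$ and
$\delta U=TF-F$, and similarly for the others. Put $B'=B(F',F'')$. Then
$(z*z')*z''-z*(z'*z'')$ is $\ep$ times
$$-U\,\delta B'-(-1)^mFB'+B(F,F')\,TF''+B(FF',F'')-B(F,F'F'').$$
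The first two terms add up to $(-1)^m\delta(UB')-(-1)^m(TF)B'$.
By Lemma \ref{coherent}, the whole expression is therefore $\delta V$ for some
$V\in\CC(X\times Y\times Z)$, where $z''\in\hC(Z)$. Finally,
$\ep\,\delta V=-\hat\delta(\ep V)$.

The unit is the constant cochain $1\in A^0(1)$, indexed by a single point.
Indeed $1\circ f=0$, and if $f$ is a cocycle, then $f\circ1=\pm\delta(f\{1,1\})$
by Lemma \ref{identities}(iii). So $B(1,F)$ and $B(F,1)$ are coboundaries
whenever $F$ is a cocycle.
\end{proof}

\section{Products and brackets in Hochschild cohomology}

In this section we prove the product formula (Theorem \ref{main}) and deduce a
formula for the bracket. We use Gerstenhaber's conventions \cite{Ger}, so that
$[F,F']=F\circ F'-(-1)^{(m-1)(n-1)}F'\circ F$ for Hochschild cochains of degrees
$m$ and $n$. Regard $G$ as a crossed $G$-set under conjugation, with $\bar g=g$.
Pushforward along the multiplication map $G\times G\rightarrow G$ makes
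$\hH^*(G)$ a ring.

\begin{lem}\label{global}
The complex $\CC(G)$ is the Hochschild complex of $R$. We have
$\hH^*(G)=\HH^*(R)\oplus\ep\HH^*(R)$, and for $\alpha\in\HH^m(R)$ and
$\beta\in\HH^n(R)$,
$$\alpha*\beta=\alpha\smile\beta+(-1)^{mn+n+1}\ep[\alpha,\beta].$$
\end{lem}

\begin{proof}
If $F\in\CC(G)$, then $\sum_gF_g(x;-)$ is independent of $x$ by equivariance,
and so is a Hochschild cochain. We recover $F_g(x;a_1,\ldots,a_n)$ as the
component of its value in $R_{x^{-1}gx_n}$, and every Hochschild cochain arises
in this way. The maps $\delta$, $M$ and $\circ_i$ become the usual ones.
As $gF_g=F_g$, the map $T$ is the identity on $\CC(G)$. The bijection
$(g,h)\mapsto(h,h^{-1}gh)$ preserves products, so the pushforward of $B(F,F')$
is $(-1)^{mn+n+1}[F,F']$ by (\ref{B}).
\end{proof}

For $g\in G$ and $K\leq C(g)$, make $G/K$ a crossed $G$-set by
$\overline{tK}={}^tg$. Denote its cohomology groups by $\coh^*(K,g)$ and
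$\hH^*(K,g)$. A family on $G/K$ is determined by its member $f$ at the coset $K$.
This may be any $K$-invariant element of $A(g)$ whose translates $tf$
($t\in G/K$) form a locally finite family, a condition that is empty if $G$
is finite. There is an exact sequence
$$\coh^{n-1}(K,g)\stackrel{g-1}{\longrightarrow}\coh^{n-1}(K,g)
\stackrel{\ep}{\longrightarrow}\hH^n(K,g)\longrightarrow\coh^n(K,g)
\stackrel{g-1}{\longrightarrow}\coh^n(K,g).$$
If $g\in K$, then $T$ is the identity on cochains, and so canonically
$$\hH^*(K,g)=\coh^*(K,g)\oplus\ep\coh^*(K,g).$$

Both theories have the following maps, for $K\leq L\leq C(g)$.
{\em Conjugation} by $t\in G$ sends $f$ to $tf$.
{\em Corestriction} $\cores^L_K$ is the pushforward $f\mapsto\sum_{t\in L/K}tf$.
{\em Restriction} $\res^L_K$ is defined when $|L:K|$ is finite, and sends $f$ to
itself. Note that $\cores^L_K\res^L_K=|L:K|$. Let $\gamma_g$ be the pushforward
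along the inclusion of $G/C(g)$ in $G$ as the conjugacy class of $g$.
It is split injective, and $\gamma_{{}^tg}(t\alpha)=\gamma_g(\alpha)$.
If $G$ is finite, the $\gamma_g$ give an isomorphism
$$\HH^*(R)\cong\bigoplus_g\coh^*(C(g),g),$$
where $g$ runs over representatives of the conjugacy classes. For any $G$, each
Hochschild cocycle is the locally finite sum of its components for the
conjugacy classes, and products may be computed component by component.

Finally, the stabilizer of the point $(K,L)$ of $G/K\times G/L$ is $K\cap L$.
Taking the component of its orbit in Theorem \ref{construction}, we obtain
associative products
$$*:\hH^*(K,g)\otimes\hH^*(L,h)\longrightarrow\hH^*(K\cap L,gh).$$
If $G$ is finite, then $\alpha*\beta=\res^K_{K\cap L}\alpha*\res^L_{K\cap L}\beta$.
In this case the Mackey and Frobenius properties also hold, as they do for the
fixed points of any equivariant pairing of complexes.

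\begin{thm}\label{main}
Let $G$ be a group and $R$ a $G$-graded algebra over a commutative ring.
Let $\alpha\in\coh^m(C(g),g)$ and $\beta\in\coh^n(C(h),h)$. Then
$$\gamma_g(\alpha)\smile\gamma_h(\beta)
+(-1)^{mn+n+1}\ep[\gamma_g(\alpha),\gamma_h(\beta)]
=\sum_{d\in D}\gamma_{g({}^dh)}\cores^{C(g({}^dh))}_{W_d}(\alpha*d\beta),$$
where $D$ is a set of representatives of $C(g)\backslash G/C(h)$, and
$W_d=C(g)\cap C({}^dh)$. If $G$ is finite, then $\alpha*d\beta$ is the product
of the restrictions of $\alpha$ and $d\beta$ to $W_d$. If $D$ is infinite, the
sum is formed from the cocycles given by (\ref{star}), and is locally finite.
\end{thm}

\begin{proof}
Let $f$ and $f'$ be cocycles representing $\alpha$ and $\beta$, and let $F$ and
$F'$ be the corresponding families on $G/C(g)$ and $G/C(h)$. By Theorem
\ref{construction} and Lemma \ref{global}, the left side is represented by the
pushforward of $F*F'$ along
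$$G/C(g)\times G/C(h)\longrightarrow G\times G\longrightarrow G.$$
The orbits of $G$ on the first set are those of the points $(C(g),dC(h))$,
$d\in D$. Such a point has stabilizer $W_d$ and image $g({}^dh)$, and the member
of $F*F'$ there is $f*df'$. On its orbit, the map above is the composite
$G/W_d\rightarrow G/C(g({}^dh))\rightarrow G$. Hence this orbit contributes the
term indexed by $d$.
\end{proof}

Now fix $g,h$, and let $W=C(g)\cap C(h)$. Each of $g$, $h$ and $gh$ centralizes
$W$, so $\gen{g}W$, $\gen{h}W$ and $\gen{gh}W$ are subgroups. Suppose that
$\gen{g}W\leq K\leq C(g)$ and $\gen{h}W\leq L\leq C(h)$, so that $K\cap L=W$.
For $\alpha\in\coh^m(K,g)$ and $\beta\in\coh^n(L,h)$, define the
{\em local bracket}
$$[\alpha,\beta]_\loc\in\coh^{m+n-1}(\gen{gh}W,gh)$$
to be the coefficient of $(-1)^{mn+n+1}\ep$ in
$\cores_W^{\gen{gh}W}(\alpha*\beta)$. By (\ref{B}), it is represented by the
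cocycle
\begin{equation}\label{local}
\sum_{t\in\gen{gh}W/W}t\bigl(f\circ f'-(-1)^{(m-1)(n-1)}f'\circ h^{-1}f\bigr).
\end{equation}

\begin{cor}\label{bracket}
With the notation of Theorem \ref{main},
$$[\gamma_g(\alpha),\gamma_h(\beta)]=\sum_{d\in D}\gamma_{g({}^dh)}
\cores^{C(g({}^dh))}_{\gen{g({}^dh)}W_d}[\alpha,d\beta]_\loc.$$
If $G$ is finite, then $[\alpha,d\beta]_\loc$ is the local bracket of the
restriction of $\alpha$ to $\gen{g}W_d$ and the restriction of $d\beta$ to
$\gen{{}^dh}W_d$.
\end{cor}

\begin{proof}
Factor each corestriction in Theorem \ref{main} through $\gen{g({}^dh)}W_d$.
Between subgroups that contain $g({}^dh)$, corestriction acts separately on the
two summands of $\hH^*$, so we may compare coefficients of $\ep$.
Restriction does not change the cocycle (\ref{local}).
\end{proof}

We will write
$[\alpha,\beta]_{g,h}:=\cores^{C(gh)}_{\gen{gh}W}[\alpha,\beta]_\loc$ for the
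term with $d=1$; every term has this form for a suitable pair.
As $f'\circ h^{-1}f=h^{-1}(f'\circ f)$, and right multiplication by $h^{-1}$
permutes $G/W$, the class $\gamma_{gh}[\alpha,\beta]_{g,h}$ is represented by
\begin{equation}\label{term}
\sum_{t\in G/W}t\bigl(f\circ f'-(-1)^{(m-1)(n-1)}f'\circ f\bigr).
\end{equation}
In particular it equals $\pm\gamma_{hg}[\beta,\alpha]_{h,g}$.

\begin{ex}\label{crossed} (Crossed products.)
Let $G$ be finite, $\kf$ a field, and $R=S\#_\sigma G=\bigoplus_gS\overline{g}$.
As in \cite[\S3]{W}, let
$\Delta(K)=\bigoplus_{t\in K}S\overline{t}\otimes S(\overline{t})^{-1}$, and let
$\Delta_n$ be the part of $R^{\otimes(n+2)}$ of total degree $1\in G$.
The $\Delta_n$ form a $\Delta(K)$-projective resolution of $S$.
To $f\in A^n(g)$ associate the $S$-bimodule map
$$\tilde f:\Delta_n\rightarrow S\overline{g},\qquad
a_0\otimes\cdots\otimes a_{n+1}\mapsto a_0f(|a_0|;a_1,\ldots,a_n)a_{n+1}.$$
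This is an isomorphism of complexes, since taking $a_0=\overline{x}$ and
$a_{n+1}=(\overline{x_n})^{-1}$ recovers $f$. The map $\tilde f$ is
$\Delta(K)$-linear exactly when $f$ is $K$-invariant. Thus
$$\coh^*(K,g)\cong\Ext^*_{\Delta(K)}(S,S\overline{g}),$$
compatibly with conjugation, restriction, corestriction and cup product.
Theorem \ref{main} modulo $\ep$ is therefore \cite[Thm.\ 3.14]{W}.
Theorem \ref{main} itself says that $\HH^*(R)\oplus\ep\HH^*(R)$ is an instance
of the ring construction in \cite[Thm.\ 2.2(ii)]{W}, with components
$\hH^*(C(g),g)$. If $|G|$ is invertible, this ring is also the ring of
invariants of the associative $G$-graded algebra $\bigoplus_g\hH^*(1,g)$.
\end{ex}

\begin{ex}\label{twisted} (Twisted group algebras.)
Let $G$ be finite and $R=\kf_\sigma G$, and let $P$ be the homogeneous bar
resolution of $\Z$ over $\Z G$. Writing
$$f(x;a_1,\ldots,a_n)=(\overline{x})^{-1}\phi(x_0,\ldots,x_n)\,\overline{x}\,
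a_1\cdots a_n$$
identifies $A(g)$ with $\Hom_\Z(P,R_g)$. So $\coh^*(K,g)$ is the group
cohomology $\coh^*(K,R_g)$ for the conjugation action. Choose a
$C(g)$-equivariant homotopy on $P$ from $1$ to $g^{-1}$, and let $\rho_g$ be its
transpose, so that $\partial\rho_g=T-1$. It induces an operator of degree $-1$
on $\coh^*(C(g),R_g)$. We claim that
$$(-1)^{mn+n+1}[\alpha,\beta]_{g,h}
=\rho_{gh}\cores(\alpha\beta)
-\cores\bigl((\rho_g\alpha)\beta+(-1)^m\alpha(\rho_h\beta)\bigr),$$
where the products are taken after restriction to $W$, and
$\cores=\cores_W^{C(gh)}$. By Lemma \ref{coherent}, the map
$$w=B-\rho_{gh}M+M(\rho_g\otimes T+1\otimes\rho_h):
A(g)\otimes A(h)\rightarrow A(gh)$$
satisfies $\partial w=0$. The cochain $f\circ_if'$ corresponds to
$$\phi(x_0,\ldots,x_{i-1},hx_{i+n-1},\ldots,hx_{m+n-1})\,
\phi'(x_{i-1},\ldots,x_{i+n-1}).$$
It follows that $w$ is the transpose of a $W$-equivariant chain map
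$P\rightarrow P\otimes P$ of degree $1$, combined with the product
$R_g\otimes R_h\rightarrow R_{gh}$. Such a chain map is equivariantly
null-homotopic, as $P$ and $P\otimes P$ are both free resolutions of $\Z$.
Evaluating $w$ on invariant cocycles and corestricting proves the claim.
For trivial $\sigma$ this is, up to sign conventions, the description of the
bracket in \cite{BKL}.
\end{ex}

\section{Minimality of the subgroups}

In this section we show that the subgroups in Corollary \ref{bracket} cannot be
improved. Let $\kf$ be a field of characteristic $p>0$, and let $G$ be finite.
Fix $g,h\in G$, and put $c=gh$ and $W=C(g)\cap C(h)$.
Below, $R$ ranges over $G$-graded $\kf$-algebras, $\alpha$ over $\coh^*(C(g),g)$,
and $\beta$ over $\coh^*(C(h),h)$.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] Let $K\leq C(c)$. Then $[\alpha,\beta]_{g,h}$ lies in the image of
$\cores_K^{C(c)}$ for all $R,\alpha,\beta$ if and only if $K$ contains a
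$C(c)$-conjugate of a Sylow $p$-subgroup of $\gen{c}W$.
\item[(ii)] Let $K\leq C(h)$. Then $[\alpha,\beta]_{g,h}$ depends on $\beta$ only
through $\res_K^{C(h)}\beta$, for all $R$ and $\alpha$, if and only if $K$
contains a $C(h)$-conjugate of a Sylow $p$-subgroup of $\gen{h}W$.
The same holds with the roles of $(g,\alpha)$ and $(h,\beta)$ exchanged.
\end{itemize}
Whenever the condition on $K$ fails, there is a counterexample in which
$\alpha,\beta$ have degree at most $1$ and $R=S\#G$, with $S$ a finite
dimensional local algebra whose radical has cube $0$.
\end{thm}

We first construct the algebras. Let $X$ and $Y$ be the conjugacy classes of $g$
and $h$. Let $V=\bigoplus_{\eta\in Y}V_\eta$ be a finite dimensional
$\kf G$-module with $tV_\eta=V_{{}^t\eta}$. Define
$$S_V:=\kf1\oplus\kf v\oplus w(\kf X)\oplus V\oplus y(\kf X\otimes V)
\oplus e(\kf X\otimes V),$$
where $w$, $y$ and $e$ label copies of the indicated $\kf G$-modules, and $G$
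fixes $1$ and $v$. For $\xi\in X$ and $b\in V_\eta$, let
\begin{align*}
w(\xi)\cdot b&=e(\xi\otimes b), &
v\cdot y(\xi\otimes b)&=-e(\xi\otimes\xi b),\\
b\cdot w(\xi)&=e(\eta^{-1}\xi\eta\otimes b), &
y(\xi\otimes b)\cdot v&=-e(\eta^{-1}\xi\eta\otimes b).
\end{align*}
All other products among the last five summands are $0$. All triple products of
elements of these summands vanish, so $S_V$ is associative, and $G$ acts on it
by automorphisms. Let $R_V:=S_V\#G$. Define linear maps $E_\xi$ on $S_V$ by
$E_\xi(v)=w(\xi)$ and $E_\xi(b)=y(\xi\otimes b)$, and by $0$ on the other four
summands. Define $\Phi$ on $\kf X\otimes V$ by
$$\Phi(\xi\otimes b):=(\xi\eta)\cdot(\xi\otimes\eta^{-1}b)
\qquad(\xi\in X,\ b\in V_\eta).$$

\begin{lem}\label{algebra}
\begin{itemize}
\item[(i)] If $b\in V_\eta$, then $b\eta\in R_V$ centralizes $S_V$.
\item[(ii)] The formula $f(x;st)=E_\xi(s)\xi t$, where $\xi=x^{-1}gx$,
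$s\in S_V$ and $t\in G$, defines a $C(g)$-invariant cocycle $f\in A^1(g)$.
\item[(iii)] If $\sum_ts_tt\in R_V$ commutes with $v$, and $y(\omega)$ is the
$y$-component of $s_c$, then $\Phi\omega=\omega$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) amounts to the relation $b\cdot w({}^\eta\xi)=w(\xi)\cdot b$.

For (ii), we check that $E_\xi(ss')=E_\xi(s)({}^\xi s')+sE_\xi(s')$ for $s,s'$ in
the last five summands. The left side is $0$. Nonzero products occur on the
right side only for $(s,s')=(v,b)$ or $(b,v)$, and then they cancel.
Also $tE_\xi t^{-1}=E_{{}^t\xi}$. Hence $st\mapsto\sum_\xi E_\xi(s)\xi t$ is a
derivation of $R_V$, and $f$ is its member at $g$ in Lemma \ref{global}.

For (iii), note that $v$ is $G$-invariant and commutes with all summands of
$S_V$ other than $y(\kf X\otimes V)$. On that summand,
$y(\omega)v-vy(\omega)=e(\Phi_1\omega-\Phi_2\omega)$, where $\Phi_1$ and $\Phi_2$
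are the bijections $\xi\otimes b\mapsto\xi\otimes\xi b$ and
$\xi\otimes b\mapsto\eta^{-1}\xi\eta\otimes b$. Finally,
$\Phi=\Phi_2^{-1}\Phi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Corestriction from a Sylow $p$-subgroup is surjective, and restriction to it is
injective. So the conditions on $K$ are sufficient, by Corollary \ref{bracket}.
For necessity, we take $\alpha$ to be the class of the cocycle $f$ of
Lemma \ref{algebra}(ii).

(i) Let $V=\kf Y$, with basis $b_\eta$ ($\eta\in Y$), and $R=R_V$.
Evaluation at the base point $1$ identifies $\coh^0(K,c)$ with the $K$-fixed
elements of $R_c$ that centralize $S_V$, and it identifies corestriction with
the relative trace. Let $\beta\in\coh^0(C(h),h)$ correspond in the same way to
$b_hh$. Since $f(1;b_hh)=y(g\otimes b_h)c$, we have
$$[\alpha,\beta]_{g,h}=\sum_{t\in C(c)/W}y(t(g\otimes b_h))\,c.$$
The terms of this sum belong to the evident basis of $R_c$, and they span a
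permutation module $N\cong\kf[C(c)/W]$. Project $R_c$ onto $N$ along the other
basis elements; this projection commutes with $C(c)$.
The map $\Phi$ permutes the elements $\xi\otimes b_\eta$, and acts as $c$ on
those with $\xi\eta=c$. By Lemma \ref{algebra}(iii), an element centralizing
$S_V$ therefore projects into
$$N^{\gen{c}}\cong\kf[C(c)/L],\qquad L:=\gen{c}W.$$
Here $[\alpha,\beta]_{g,h}$ is the sum $\Sigma$ of all cosets of $L$.
If it is a corestriction from $K$, then $\Sigma$ is the trace of a $K$-fixed
element of $\kf[C(c)/L]$. The trace of the sum over the $K$-orbit of $sL$ is
$|{}^sL:K\cap{}^sL|\,\Sigma$. So one of these indices is prime to $p$, which is
the stated condition.

(ii) Let $V'=\kf[G/K]$, where $tK$ has degree ${}^th$, and let $V$ be the kernel
of the natural map $V'\rightarrow\kf Y$. Then $R:=R_V$ is a subalgebra of
$R':=R_{V'}$, and it is preserved by $f$. For each $\eta\in Y$ choose a coset
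$b_\eta\in G/K$ of degree $\eta$, with $b_h=K$. Define based $0$-cochains of $R'$
of type $h$ by
$$\phi(x)=b_\eta\eta,\qquad\psi(x)=(x^{-1}b_h)\eta,\qquad
\mbox{where }\eta=x^{-1}hx.$$
Then $\phi$ is $C(h)$-invariant, and $\psi$ is a $K$-invariant cocycle by Lemma
\ref{algebra}(i). Their difference takes values in $R$. Thus
$\delta\phi=\delta(\phi-\psi)$ restricts to a $C(h)$-invariant cocycle of $R$,
and its class $\beta\in\coh^1(C(h),h)$ satisfies $\res^{C(h)}_K\beta=0$.

Suppose that $[\alpha,\beta]_{g,h}=0$. Over $R'$, Theorem \ref{construction}
shows that the cocycle (\ref{term}) for the pair $(f,\delta\phi)$ is, up to sign,
the coboundary of the cochain (\ref{term}) for $(f,\phi)$. The latter is the
element
$$z=\sum_{(\xi,\eta)}y(\xi\otimes b_\eta)\,\xi\eta\ \in R',$$
where the sum is over the $G$-conjugates of the pair $(g,h)$.
So $\gamma_c[\alpha,\beta]_{g,h}$ is the class of the derivation
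$a\mapsto\pm(az-za)$ of $R$. By assumption there is a $z_0\in R$ for which
$z-z_0$ centralizes $R$.

Let $y(\omega)$ be the $y$-component of the coefficient of $c$ in $z-z_0$.
Then $\omega$ is fixed by $C(c)$, and by Lemma \ref{algebra}(iii) it is fixed by
$\Phi$. Let $g\otimes u$ be the component of $\omega$ in $g\otimes V'_h$, so that
$u\in V'_h=\kf[C(h)/K]$. As $z_0\in R$, the sum of the coefficients of $u$ is $1$.
Clearly $W$ fixes $u$. The components of $\Phi\omega$ and $c\,\omega$ in
${}^cg\otimes V'_{{}^ch}$ are $c(g\otimes h^{-1}u)$ and $c(g\otimes u)$, so $h$
fixes $u$ as well. Therefore $\gen{h}W$ has an orbit on $C(h)/K$ of length prime
to $p$, which is the stated condition. The assertion about $\alpha$ follows from
the symmetry of (\ref{term}).
\end{proof}

\begin{cor}\label{naive}
The following are equivalent:
\begin{itemize}
\item[(i)] For every $R$ there is a bilinear map
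$\lambda:\coh^*(W,g)\times\coh^*(W,h)\rightarrow\coh^*(W,c)$ such that
$[\alpha,\beta]_{g,h}=\cores_W^{C(c)}
\lambda(\res_W^{C(g)}\alpha,\res_W^{C(h)}\beta)$ for all $\alpha,\beta$.
\item[(ii)] The index of $W$ in each of $\gen{g}W$, $\gen{h}W$ and $\gen{gh}W$
is prime to $p$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{sharp} with $K=W$ shows that (i) implies (ii). Conversely, let $N$
be the product of the three indices, and take
$$\lambda(\alpha',\beta')=N^{-1}\res^{\gen{c}W}_W
[\cores_W^{\gen{g}W}\alpha',\cores_W^{\gen{h}W}\beta']_\loc.\qedhere$$
\end{proof}

\begin{ex} (Wreath product.)
Let $G=C_p\wr C_p$. Let $g$ generate the top group, and let $h$ generate one
factor of the base group. Then $C(g)C(h)=G$, so there is just one double coset,
and $\gamma_c[\alpha,\beta]_{g,h}$ is the entire bracket. The group $W$ is the
center of $G$, and it has index $p$ in $\gen{gh}W$. By Theorem \ref{sharp}, the
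bracket need not be a corestriction from $W$. So in every positive
characteristic, the formula of \cite[Thm.\ 3.14]{W} has no literal analog for
the bracket.
\end{ex}

\section{Higher operations}

In this section we decompose the remaining operations on $\HH^*(R)$.
Again $\kf$ is any commutative ring. An {\em operad with multiplication} is a
nonsymmetric linear operad with an associative element $\mu$ of arity two.
The Hochschild complex is an example. Any such operad has a differential, a cup
product and braces \cite{GV}, and these define an action of a chain model of the
little squares operad \cite{MS}.

The braid group acts on $G^n$ by the Hurwitz moves
$$(\ldots,g,h,\ldots)\mapsto(\ldots,h,h^{-1}gh,\ldots).$$
Let $\Gamma_n$ be the set of orbits. It is a crossed $G$-set under simultaneous
conjugation, where $\bar O$ is the product of the entries of any tuple in $O$.
Denote the stabilizer of $O$ by $G_O$. (Hurwitz spaces play a similar role in the
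little bundles operad of M\"uller and Woike \cite{MW}.)
Concatenation makes the disjoint union $\Gamma$ of the $\Gamma_n$, $n\geq0$, a
monoid. Pushing forward along it, we obtain compositions $\circ_i$ on
$\CC_\Gamma:=\bigoplus_n\CC(\Gamma_n)$.

\begin{thm}\label{hurwitz}
The complex $\CC_\Gamma$ is an operad with multiplication. Pushforward along
$O\mapsto\bar O$ is a morphism of operads with multiplication from $\CC_\Gamma$
to the Hochschild complex of $R$, and it is an isomorphism on $\CC(\Gamma_1)$.

Suppose that $G$ is finite. Let $w$ be a cohomology operation for operads with
multiplication over $\kf$, given by a formula in braces and cup products in
which each term has $n$ factors. Then
$$w(\alpha_1,\ldots,\alpha_s)=\sum_{O\in G\backslash\Gamma_n}
\gamma_{\bar O}\cores_{G_O}^{C(\bar O)}w_O(\alpha_1,\ldots,\alpha_s)$$
for $\alpha_1,\ldots,\alpha_s\in\HH^*(R)$. Here $w_O$ is a well defined operation
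with values in $\coh^*(G_O,\bar O)$. It is obtained by expanding the formula in
components and keeping the terms whose tuple of types lies in $O$.
\end{thm}

\begin{proof}
Place the identity cochain and $\mu$ at the empty tuple. The unit axioms and the
associativity of $\mu$ are clear, and the axiom for nested compositions is Lemma
\ref{operad}(i). Moving one block of a tuple past another shows that
$\zeta\eta=\eta(\bar\eta^{-1}\zeta)$ in $\Gamma$. So for $i<j$ and $F'$ of degree
$r$, Lemma \ref{operad}(ii) gives
\begin{align*}
((F\circ_jF'')\circ_iF')_O
&=\sum_{\xi\zeta\eta=O}(F_\xi\circ_iF'_\eta)\circ_{j+r-1}F''_{\bar\eta^{-1}\zeta}\\
&=((F\circ_iF')\circ_{j+r-1}F'')_O,
\end{align*}
which is the remaining axiom. The map $\Gamma\rightarrow G$ is multiplicative and
$\Gamma_1=G$, so the assertions about the pushforward follow from Lemma
\ref{global}.

Now regard the $\alpha_i$ as classes in $\coh^*(\Gamma_1)$, and apply $w$ in
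$\CC_\Gamma$. The result lies in
$\coh^*(\Gamma_n)=\bigoplus_{O\in G\backslash\Gamma_n}\coh^*(G_O,\bar O)$, and its
components are the $w_O(\alpha_1,\ldots,\alpha_s)$. Its pushforward is
$w(\alpha_1,\ldots,\alpha_s)$, since the pushforward is a morphism.
\end{proof}

If $g$ and $h$ are not conjugate, the stabilizer of the Hurwitz orbit of $(g,h)$
is $\gen{gh}W$, the subgroup that appears in Corollary \ref{bracket}.
Our last example is an operation that is not multilinear.

\begin{ex} (The $p$th power map.)
Let $G$ be finite, let $\kf$ have characteristic $p$, and let $F$ be a cocycle of
degree $m$, with $p(m-1)$ even. Tourtchine showed that the $p$-fold product
$F^{[p]}=(\cdots(F\circ F)\circ\cdots)\circ F$ is a cocycle representing Cohen's
operation $\xi_1$ \cite[\S3]{Tou}. For $m=1$ it is the $p$th power of a
derivation. By Theorem \ref{hurwitz}, for each $O\in\Gamma_p$ the partial sum
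$$\sum_{(g_1,\ldots,g_p)\in O}(\cdots(F_{g_1}\circ F_{g_2})\circ\cdots)\circ F_{g_p}$$
is already a cocycle. Its class in $\coh^*(G_O,\bar O)$ depends only on the class
of $F$, and the class of $F^{[p]}$ is the sum of the corestrictions of these
classes, one for each $G$-orbit in $\Gamma_p$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BKL} D.\ Benson, R.\ Kessar and M.\ Linckelmann, {\em On the BV structure
of the Hochschild cohomology of finite group algebras}, Pacific J.\ Math.\ 313
(2021), 1--44.

\bibitem{Bouc} S.\ Bouc, {\em Hochschild constructions for Green functors},
Comm.\ Algebra 31 (2003), 403--436.

\bibitem{CM} C.\ Cibils and E.\ N.\ Marcos, {\em Resolving by a free action linear
category and applications to Hochschild--Mitchell (co)homology}, arXiv:2009.09251.

\bibitem{CS} C.\ Cibils and A.\ Solotar, {\em Hochschild cohomology algebra of
abelian groups}, Arch.\ Math.\ 68 (1997), 17--21.

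\bibitem{FY} P.\ Freyd and D.\ Yetter, {\em Braided compact closed categories with
applications to low dimensional topology}, Adv.\ Math.\ 77 (1989), 156--182.

\bibitem{Ger} M.\ Gerstenhaber, {\em The cohomology structure of an associative
ring}, Ann.\ of Math.\ 78 (1963), 267--288.

\bibitem{GV} M.\ Gerstenhaber and A.\ Voronov, {\em Homotopy $G$-algebras and moduli
space operad}, Internat.\ Math.\ Res.\ Notices (1995), 141--153.

\bibitem{HLL} W.\ He, S.\ Li and Y.\ Li, {\em $G$-twisted braces and orbifold
Landau--Ginzburg models}, arXiv:1801.04560.

\bibitem{HS} E.\ Herscovich and A.\ Solotar, {\em Hochschild--Mitchell cohomology
and Galois extensions}, arXiv:math/0510160.

\bibitem{LZ} Y.\ Liu and G.\ Zhou, {\em The Batalin--Vilkovisky structure over the
Hochschild cohomology ring of a group algebra}, J.\ Noncommut.\ Geom.\ 10 (2016),
811--858.

\bibitem{MS} J.\ McClure and J.\ Smith, {\em A solution of Deligne's Hochschild
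cohomology conjecture}, Contemp.\ Math.\ 293 (2002), 153--193.

\bibitem{MW} L.\ M\"uller and L.\ Woike, {\em The little bundles operad},
Algebr.\ Geom.\ Topol.\ 20 (2020), 2029--2070.

\bibitem{NW} C.\ Negron and S.\ Witherspoon, {\em The Gerstenhaber bracket as a
Schouten bracket for polynomial rings extended by finite groups}, arXiv:1511.02533.

\bibitem{ShW12} A.\ V.\ Shepler and S.\ Witherspoon, {\em Group actions on algebras
and the graded Lie structure of Hochschild cohomology}, J.\ Algebra 351 (2012),
350--381.

\bibitem{ShW19} A.\ V.\ Shepler and S.\ Witherspoon, {\em Gerstenhaber brackets for
skew group algebras in positive characteristic}, arXiv:1905.09613.

\bibitem{SiW} S.\ F.\ Siegel and S.\ J.\ Witherspoon, {\em The Hochschild cohomology
ring of a group algebra}, Proc.\ London Math.\ Soc.\ 79 (1999), 131--157.

\bibitem{Tou} V.\ Tourtchine, {\em Dyer--Lashof--Cohen operations in Hochschild
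cohomology}, Algebr.\ Geom.\ Topol.\ 6 (2006), 875--894.

\bibitem{W} S.\ J.\ Witherspoon, {\em Products in Hochschild cohomology and
Grothendieck rings of group crossed products}, Adv.\ Math.\ 185 (2004), 136--158.
Numbering refers to the version of October 23, 2002, arXiv:math/0212003.

\end{thebibliography}

\end{document}
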